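# A direct proof of the Plénat–Popescu-Pampu criterion for the Nash map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plénat and Popescu-Pampu gave an ampleness criterion for an exceptional divisor over a normal isolated singularity to be essential and to lie in the image of the Nash map. We deduce both conclusions from one elementary lemma on multiplicities, which replaces the structure theory of the arc space used in earlier proofs. The functions that the lemma needs are obtained by extending one section from one exceptional component.

## 1. Introduction

### Definitions

Let $(X,0)$ be a normal complex analytic germ of dimension $n\ge2$, smooth outside $0$, with local ring $(R,\mathfrak m)$. A *resolution* is a proper bimeromorphic map $\pi:Y\to X$, with $Y$ smooth, that is an isomorphism over $X\setminus\{0\}$. It need not be projective. Normality gives $\pi_*\mathcal O_Y=\mathcal O_X$.

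An *exceptional component* is an irreducible component $W$ of $\pi^{-1}(0)$, of any codimension. For $f\in R$, put
$$v_W(f)=\min_{p\in W}\operatorname{mult}_p(f\circ\pi).$$
This is the divisorial valuation obtained by blowing up $W$, and its centre on $Y$ is $W$. We call $W$, or $v_W$, *essential* if the centre of $v_W$ on every resolution is an exceptional component. We write $v\le v'$ if $v(f)\le v'(f)$ for all $f\in R$.

An *arc* is a $\mathbf C$-algebra homomorphism $\gamma:R\to\mathbf C[[t]]$. It is *nonconstant* if $\gamma(\mathfrak m)\ne0$. The space $\mathcal A$ of arcs has the Zariski topology, whose closed sets are defined by polynomials in the coefficients of the series $\gamma(f)$.

By properness, a nonconstant arc has a unique lift to each resolution, and the lift starts at a point over $0$. The *Nash map* sends an irreducible component of $\mathcal A$ to the essential component on which the lift of its generic arc starts [N].

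For an exceptional component $E$ that is a divisor, $V(E)\subset\mathcal A$ is the closure of the set of arcs whose lifts cross $E$ transversally at a smooth point of $\pi^{-1}(0)$.

### The theorem

**Theorem** (Plénat–Popescu-Pampu). *Let $\pi:Y\to X$ be a resolution whose exceptional components $E_1,\dots,E_r$ are divisors, and fix $i$. Suppose that for each $j\ne i$ there is an effective integral divisor $F=\sum a_kE_k$, depending on $j$, that satisfies one of the following conditions:*

- **(G)** *$a_i<a_j$, and $\mathcal O_Y(-F)$ is generated by its global sections;*
- **(A)** *$a_i\le a_j$, and $\mathcal O_Y(-F)$ is ample on each $E_k$.*

*Then $E_i$ is essential and lies in the image of the Nash map.*

*Moreover, the corresponding component of $\mathcal A$ is $V(E_i)$. If the hypothesis holds for every $i$, then $E_1,\dots,E_r$ are exactly the essential divisors and the Nash map is bijective.*

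This contains the theorem in the introduction of [PP], together with Theorem 4.1 and Corollaries 4.2 and 4.3 of that paper. We use the numbering of its arXiv version.

### Previous work

The Nash map is bijective for toric varieties [IK] and for surfaces [FP], but not in general in dimension at least three [IK, dF1]. Terminal valuations always lie in its image [dFD].

The proof in [PP] has three stages.

1. Condition (A) is reduced to (G). One perturbs $F$ in the ample cone, passes from ampleness on the components to ampleness on their union and then on a neighbourhood, and takes a globally generated multiple.
2. Condition (G) gives functions that show $V(E_i)\not\subset V(E_j)$, by the valuative criterion of Reguera [R] and Plénat [P]. Nash's decomposition of $\mathcal A$ into the irreducible sets $V(E_k)$ then shows that $V(E_i)$ is a component.
3. Essentiality follows by comparing these sets on different resolutions [PP, Remark 2.4 and Lemma 2.6].

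The shortest later route I know replaces stages 2 and 3 by the implications
$$\text{minimal valuation}\ \Longrightarrow\ \text{Nash valuation}\ \Longrightarrow\ \text{essential valuation};$$
see [dFD] and [dF2] for the algebraic case. There too, the argument passes through the decomposition of the arc space and the identification of the valuations at its generic points. Stage 1 is still needed.

### What is new

The contribution is the proof, which is simpler in two ways.

- **One elementary lemma replaces stages 2 and 3.** Applied to $Y$, Lemma 1 puts $E_i$ in the image of the Nash map. Applied from $Y$ to another resolution and back, it proves essentiality. Neither deduction uses the sets $V(E_k)$, the decomposition of $\mathcal A$, or Nash's theorem that components of $\mathcal A$ give essential divisors.
- **The reduction in stage 1 is not needed.** Ampleness is used only on the irreducible varieties $E_k$, where it is assumed. There is no perturbation, no ampleness on a reducible space, and no relative ampleness.

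No result of [PP] is used. Case (G) needs no cohomology. Case (A) uses Serre's theorem and the theorem on formal functions, both stated in Section 3. These two results also underlie the standard proof of the passage to a neighbourhood in stage 1.

Several ideas are inherited. Separating families of arcs by the order of a function is due to [R, P], and obtaining such functions from positivity is the idea of [PP]. Condition $(*)$ below says that $v_{E_i}$ is minimal in the sense of [dFD]. Thickening a divisor one component at a time is a device of Artin and Laufer for surfaces [A, L].

## 2. One lemma gives both conclusions

**Lemma 1.** *Let $D$ be an exceptional component of some resolution, and let $Y'\to X$ be any resolution. There is a nonempty open set $U\subset\mathcal A$ of nonconstant arcs with the following property: if the lift to $Y'$ of an arc in $U$ starts on an exceptional component $W$, then $v_W\le v_D$.*

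*In particular, $Y'$ has an exceptional component $W$ with $v_W\le v_D$.*

*Proof.* Call an exceptional component $W$ of $Y'$ *bad* if $v_W\not\le v_D$. For each of the finitely many bad $W$, choose $f_W\in R$ with $v_D(f_W)<v_W(f_W)$. Put
$$U=\{\gamma\text{ nonconstant}:\ \operatorname{ord}_t\gamma(f_W)<v_W(f_W)\text{ for every bad }W\}.$$
This set is open, because a series has order less than $c$ exactly when one of its first $c$ coefficients is nonzero.

If the lift of $\gamma$ starts on a bad $W$, then the pull-back of $f_W$ has multiplicity at least $v_W(f_W)$ at the starting point. Hence $\gamma\notin U$.

It remains to see that $U$ is nonempty. Fix $0\ne h\in\mathfrak m$. Outside a proper analytic subset of $D$, the pull-back of each of the functions $h$ and $f_W$ has its minimal multiplicity. In local coordinates at such a point, take a line on which none of their initial forms vanishes identically. Its image in $X$ is an arc $\gamma$ with $\gamma(h)\neq0$ and $\operatorname{ord}_t\gamma(f_W)=v_D(f_W)$ for every bad $W$. So $\gamma\in U$. ∎

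Write $v_k=v_{E_k}$. In Section 3 we show that the hypothesis of the theorem gives
$$v_j\not\le v_i\qquad\text{for all }j\ne i. \tag{$*$}$$
The two main conclusions follow from this.

**$E_i$ is essential.** Let $Y'$ be any resolution. Lemma 1 gives an exceptional component $W$ of $Y'$ with $v_W\le v_i$. Applied to $W$ and the resolution $Y$, it gives an index $k$ with
$$v_k\le v_W\le v_i .$$
By $(*)$, $k=i$. Thus $v_i=v_W$, and its centre on $Y'$ is the exceptional component $W$.

**$E_i$ is in the image of the Nash map.** Apply Lemma 1 with $D=E_i$ and $Y'=Y$. By $(*)$, the lift of every arc in $U$ starts on $E_i$ and on no other component. Let $K$ be any irreducible component of $\mathcal A$ that meets $U$. Then $K\cap U$ is open and dense in $K$, so the Nash map sends $K$ to $E_i$.

## 3. Proof of $(*)$

We use two classical theorems.

- **Serre's theorem** [S1, S2]. Let $L$ and $M$ be line bundles on a projective variety $Z$, with $L$ ample. For all large $m$, we have $H^0(Z,M\otimes L^m)\ne0$ and $H^1(Z,M\otimes L^m)=0$, in algebraic or analytic cohomology.
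- **The theorem on formal functions** [G, Hauptsatz IIa; B]. If $\pi$ is proper and $\pi_*\mathcal O_Y=\mathcal O_X$, then the natural map $\widehat R\to\varprojlim_l H^0(Y,\mathcal O_Y/\mathfrak m^l\mathcal O_Y)$ is an isomorphism.

**Lemma 2.** *Let $j\ne i$. If $F$ satisfies (G) or (A), then there is $f\in R$ with $v_i(f)<v_j(f)$.*

*Proof in case* (G). Take a global section of $\mathcal O_Y(-F)\subset\mathcal O_Y$ that generates this sheaf at some point of $E_i$. It is the pull-back of some $f\in R$, and $v_i(f)=a_i<a_j\le v_j(f)$.

*Proof in case* (A). Every $a_k$ is positive. Otherwise $\mathcal O_Y(F)|_{E_k}$ would have both a nonzero section and an ample inverse, which is impossible since $\dim E_k>0$.

Let $N=\sum a_k$. Build up $F$ one component at a time, beginning with $E_j$ and then $E_i$, and repeat periodically. This gives divisors $0=D_0<D_1<\cdots$ such that each $Z_s=D_{s+1}-D_s$ is one of the $E_k$, and
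$$Z_0=E_j,\qquad Z_1=E_i,\qquad D_{s+N}=D_s+F .$$
Consider the exact sequences
$$0\to\mathcal O_{Z_s}(-D_s)\to\mathcal O_{D_{s+1}}\to\mathcal O_{D_s}\to0 .$$
For $s=mN+e$ with $0\le e<N$, the kernel is $\mathcal O_{Z_e}(-D_e-mF)$. There are only finitely many $e$. So, by Serre's theorem, the kernel has $H^0\ne0$ and $H^1=0$ for all $s$ beyond some $s_0$.

Fix $s=mN+1>s_0$, so that $D_s=mF+E_j$ and $Z_s=E_i$. Choose a nonzero section $\sigma$ of the kernel, and view it in $H^0(\mathcal O_{D_{s+1}})$. By the vanishing of $H^1$, it extends successively to $D_{s+2},D_{s+3},\dots$

The support of $F$ is the compact set $\pi^{-1}(0)$, so the systems of ideals $\mathcal O_Y(-D_l)$ and $\mathfrak m^l\mathcal O_Y$ are cofinal. By the theorem on formal functions, $\sigma$ comes from $\widehat R$. Since a power of $\mathfrak m$ annihilates $\mathcal O_{D_{s+1}}$, it also comes from some $f\in R$.

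Thus $f\circ\pi$ vanishes on the divisor $mF+E_j$ but not on $mF+E_j+E_i$. Therefore
$$v_i(f)=ma_i\le ma_j<v_j(f).\qquad ∎$$

This proves $(*)$, and with it the main assertion of the theorem.

## 4. The two supplementary assertions

We first check the standard fact that $V(E_k)$ is irreducible and contains the image of every arc of $Y$ starting on $E_k$.

For $m\ge1$, the $m$-jets of these arcs form a locally trivial bundle $J_m\to E_k$ with fibre $\mathbf C^{nm}$. So $J_m$ is an irreducible complex space. The jets of the transversal arcs that define $V(E_k)$ form a nonempty open subset of it.

A polynomial $P$ in the coefficients of the series $\gamma(f)$ defines a holomorphic function on $J_m$ for all large $m$. By the identity theorem, $P$ vanishes on $V(E_k)$ exactly when this function is zero. This proves the containment. It also proves irreducibility, because the holomorphic functions on $J_m$ form an integral domain.

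For $U$ and $K$ as at the end of Section 2, we now have $U\subset V(E_i)$. Hence $K=\overline{K\cap U}\subset V(E_i)$, and maximality of $K$ gives $K=V(E_i)$.

Finally, suppose the hypothesis holds for every $i$. Each $E_i$ is essential, and there are no other essential divisors, since each one has an exceptional component of $Y$ as its centre. Every arc has a lift to $Y$, so the irreducible closed sets $V(E_i)$ cover $\mathcal A$. They are therefore all of its components. The Nash map sends $V(E_i)$ to $E_i$, so it is bijective. ∎
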